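\documentclass{article}

\usepackage{enumerate}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Forman and Ollivier curvature via circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Jost and M\"unch that the Ollivier curvature of an edge is the largest Forman curvature obtainable by attaching weighted 2-cells.
For this, we read a row of the Hodge Laplacian as a flow on the graph.
The proof covers all weights and all non-degenerate path distances.
It also shows that for unweighted graphs, unweighted 2-cells suffice.
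\end{abstract}

\tableofcontents

\section{Introduction}

A minimax identity for Ollivier curvature seems to call for dual linear programs or for transport plans. In this article, we show that its identity with Forman curvature needs only walks and cycles in the graph itself.

Let $K=(X,\de,m)$ be a cell complex with Hodge Laplacian $H=\de\de^*+\de^*\de$, and let $\omega:X_1\to(0,\infty)$ assign lengths to the edges. We call $\omega$ \emph{non-degenerate} if each edge is strictly shorter than every other path between its endpoints. The basic example is $\omega\equiv 1$. Following \cite{JM}, and identifying cells with their indicator functions, the \emph{Forman curvature} and the \emph{Ollivier curvature} of an edge $x$ are
\[
F_{K,\omega}(x):=Hx(x)-\sum_{y\in X_1\setminus\{x\}}\frac{\omega(y)}{\omega(x)}|Hy(x)|,
\qquad
\kappa_\omega(x):=\frac1{\omega(x)}\inf_{\substack{\de f(x)=\omega(x)\\|\de f|\leq\omega}}\de\de^*\de f(x),
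\]
where $f$ is a function on the vertices. Only the first of these depends on the 2-cells.

\begin{theorem}[Jost and M\"unch]\label{thm:main}
Let $G$ be a 1-dimensional cell complex with non-degenerate edge lengths $\omega$. Every edge $x$ satisfies
\[
\kappa_\omega(x)=\max_K F_{K,\omega}(x),
\]
with $K$ ranging over the cell complexes whose 1-skeleton is $G$.
\end{theorem}

The case $\omega\equiv1$ is the main result \cite[Theorem~1.2]{JM}, and the general case is \cite[Corollary~7.6]{JM}. We prove the theorem in Section~\ref{sec:proof}.

The idea is as follows. Attaching 2-cells adds cycles through $x$ to the row of $H$ at $x$. We allow ourselves to add an arbitrary circulation instead. The maximization is then unconstrained, and a maximizer gives a test function $f$ as the cost of a cheapest walk. Following $f$ around a cycle shows that the maximizer uses only cycles through $x$ after all.

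The construction also gives a refinement that is not stated in \cite{JM}: if all weights of $G$ are one, then all 2-cells can be given weight one, see Corollary~\ref{cor:cells}.

\subsection{Background}

Forman obtained his curvature from a Weitzenb\"ock formula for cell complexes \cite{Forman}, whereas Ollivier compared random walks in the Wasserstein distance \cite{Ollivier}. We use the version of the latter due to Lin, Lu and Yau \cite{LLY}, in the limit-free form of M\"unch and Wojciechowski \cite{MW}. Tee and Trugenberger matched the two curvatures for a class of graphs whose short cycles overlap little \cite{TT}, before Jost and M\"unch found the general theorem. It has since been applied to Ricci flows on graphs \cite{BLL}.

The only earlier proofs we know of are the two in \cite{JM}, both written for $\omega\equiv1$. The first dualizes the linear program for the cell weights, arrives at a minimization over one-forms, and replaces an optimal one-form by the gradient of a Lipschitz function \cite[Theorems~4.2 and~5.1]{JM}. The second starts from Kantorovich duality \cite[Proposition~2.4]{MW}, passes to a transport problem with penalty terms, and converts its plans into cell weights \cite[Theorem~5.2 and Section~6.1]{JM}. The insight that 2-cells carry the transport is thus theirs. Our argument needs neither of these intermediate characterizations of $\kappa$, and it invokes no duality theorem.

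We borrow two textbook devices from network flows, see \cite{FF} and \cite[Chapters~3 and~9]{AMO}. One is the decomposition of a circulation into cycles. The other is the construction of a potential in the absence of negative cycles, which is the classical elementary route to duality for minimum cost flows. Both are proved below in a few lines. Flow and matching problems between the two neighborhoods have been used before to compute Ollivier curvature, see e.g.\ \cite{Pal,MP}. What we add is the relaxation from 2-cells to circulations, and the observation in Step~3 of the proof that it loses nothing.

\section{Cell complexes and flows}

We use cell complexes $K=(X,\de,m)$ in the sense of \cite[Section~3]{JM} and recall what is needed. The finite set $X$ is partitioned into the sets $X_k$ of $k$-cells. The coboundary $\de$ maps $C(X_k)=\R^{X_k}$ to $C(X_{k+1})$ and satisfies $\de^2=0$. Its adjoint with respect to the weight $m:X\to(0,\infty)$ is given by
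\begin{equation}\label{eq:adjoint}
\de^*z(y)=\frac{m(z)}{m(y)}\de y(z).
\end{equation}
The 1-skeleton $G$ is a weighted simple graph with an orientation on each edge, and $\de f(y)=f(q)-f(p)$ if the edge $y$ points from $p$ to $q$.

An \emph{arc} is an ordered pair $(p,q)$ of adjacent vertices. We read $r\in C(X_1)$ as a \emph{flow}, that is, we set $r(p,q):=r(y)$ and $r(q,p):=-r(y)$ if $y$ points from $p$ to $q$. In particular, $\de f(p,q)=f(q)-f(p)$ on all arcs. The weight $m$ and the length $\omega$ are extended to arcs symmetrically.

A \emph{cycle} is always directed, has at least three vertices, and repeats none. We identify a cycle $z$ with the flow that is $1$ on its arcs, $-1$ on their opposites, and $0$ elsewhere. Cycles with pairwise different edge sets can be attached to $G$ as 2-cells, with $\de y(z):=z(y)$ and arbitrary positive weights.

A \emph{circulation} is a flow $c$ with $\sum_{q}c(p,q)=0$ at every vertex $p$, the sum running over the neighbors of $p$. Circulations form a vector space which contains all cycles.

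\begin{lemma}\label{lem:cycles}
Every circulation can be written as $c=\sum_i t_iz_i$ with $t_i>0$ and distinct cycles $z_i$, such that $c>0$ on every arc of every $z_i$.
\end{lemma}

\begin{proof}
If $c\neq0$, follow arcs with $c>0$ until a vertex repeats. This is possible because a vertex with inflow has outflow, and it yields a cycle $z$ because $c$ is not positive on two opposite arcs. Let $t$ be the least value of $c$ on the arcs of $z$. Passing from $c$ to $c-tz$ reverses no sign and removes an edge of $z$ from the support. Now use induction on the size of the support.
\end{proof}

\section{A row of the Hodge Laplacian}

From now on, we fix $G$, a non-degenerate $\omega$, and an edge $x$ pointing from $v$ to $w$. All complexes have $G$ as 1-skeleton. An arc is \emph{off} $x$ if it is neither $(v,w)$ nor $(w,v)$. We call $f\in C(X_0)$ \emph{admissible} if $\de f(x)=\omega(x)$ and $|\de f|\leq\omega$.

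The row of the Hodge Laplacian of $K$ at $x$ is the flow $r_K(y):=Hy(x)$. By definition,
\[
\omega(x)F_{K,\omega}(x)=\Phi(r_K),\qquad\mbox{where}\qquad
\Phi(r):=\omega(x)r(x)-\sum_{y\neq x}\omega(y)|r(y)|.
\]
Let $a:=r_G$ be the row in the absence of 2-cells, so that $a(y)=\de^*y(w)-\de^*y(v)$. By \eqref{eq:adjoint}, we have $a(p,q)=m(p,q)\big(g(q)-g(p)\big)$ with $g:=1_w/m(w)-1_v/m(v)$. Hence,
\begin{equation}\label{eq:sign}
a(p,q)\geq0\qquad\mbox{unless $p=w$ or $q=v$.}
\end{equation}
If the 2-cells of $K$ are cycles containing the arc $(v,w)$, then \eqref{eq:adjoint} gives $\de^*\de y(x)=\sum_{z\in X_2}\frac{m(z)}{m(x)}z(y)$, that is,
\begin{equation}\label{eq:row}
r_K=a+\sum_{z\in X_2}\frac{m(z)}{m(x)}\,z.
\end{equation}

The next lemma is the easy inequality (compare \cite[Corollary~6.2]{JM}) together with a criterion for equality.

\begin{lemma}\label{lem:compare}
Every complex $K$ satisfies $F_{K,\omega}(x)\leq\kappa_\omega(x)$. Equality holds if, for $r=r_K$, there is an admissible $f$ such that
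\begin{equation}\label{eq:steep}
f(q)=f(p)-\omega(p,q)\qquad\mbox{for all arcs $(p,q)$ off $x$ with $r(p,q)>0$.}
\end{equation}
\end{lemma}

\begin{proof}
For every admissible $f$, the identity $\de^2=0$ and a termwise estimate give
\[
\de\de^*\de f(x)=H\de f(x)=\sum_{y\in X_1}r_K(y)\,\de f(y)\geq\Phi(r_K).
\]
Under \eqref{eq:steep}, each term with $y\neq x$ equals $-\omega(y)|r_K(y)|$, so $f$ attains this lower bound.
\end{proof}

\section{Coincidence of Forman and Ollivier curvature}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct $K$ and $f$ giving equality in Lemma~\ref{lem:compare}.

\medskip\noindent
\emph{Step 1: Some circulation $c$ maximizes $\Phi(a+c)$.}
Non-degeneracy gives $\Phi(z)<0$ for every cycle $z$. There is no cancellation in the sum of Lemma~\ref{lem:cycles}, so $\Phi(c)=\sum_it_i\Phi(z_i)$. As there are only finitely many cycles, this tends to $-\infty$ as $\|c\|_\infty\to\infty$. Since $\Phi$ is continuous and $\Phi(a+c)-\Phi(c)$ is bounded, a maximizer $c$ exists. We put $r:=a+c$.

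\medskip\noindent
\emph{Step 2: Some admissible $f$ satisfies \eqref{eq:steep}.}
Give each arc the cost
\[
\ell(p,q):=\begin{cases}
-\omega(p,q)&\mbox{if $(p,q)=(v,w)$, or if $(p,q)$ is off $x$ and $r(p,q)<0$,}\\
\phantom{-}\omega(p,q)&\mbox{otherwise,}
\end{cases}
\]
and let the cost of a walk be the sum over its arcs. For a cycle $z$ and small $\eps>0$,
\begin{equation}\label{eq:variation}
\Phi(r+\eps z)=\Phi(r)-\eps\,\ell(z),
\end{equation}
so $\ell(z)\geq0$ by maximality. Also $\ell(p,q)+\ell(q,p)\geq0$. A closed walk splits into cycles and pairs of opposite arcs, so its cost is non-negative. Thus erasing closed subwalks never raises the cost, and we may define
\[
f(p):=\mbox{the least cost of a (possibly empty) walk starting at $p$.}
\]
Prefixing an arc to a walk shows that $f(p)-f(q)\leq\ell(p,q)\leq\omega(p,q)$ on all arcs. Therefore $|\de f|\leq\omega$, and $\de f=\omega$ on every arc of negative cost. For the arc $(v,w)$, this says that $f$ is admissible. For the other arcs of negative cost, read backwards, it is \eqref{eq:steep}.

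\medskip\noindent
\emph{Step 3: Every cycle $z$ with $c>0$ on all its arcs contains the arc $(v,w)$.}
Suppose that $z$ does not. Call an arc \emph{exceptional} if it leaves $w$ or enters $v$. The other arcs of $z$ are off $x$ and have $r=a+c>0$ by \eqref{eq:sign}. By \eqref{eq:steep}, the function $f$ drops along each of them by its full length.

If $z$ visits both $v$ and $w$, then its segment from $v$ to $w$ has no exceptional arc. This gives $f(w)<f(v)$, contradicting admissibility. Otherwise, $z$ has at most one exceptional arc. Let $(p,q)$ be that arc, or any arc of $z$ if there is none. The rest of $z$ is a path from $q$ to $p$ of length $f(q)-f(p)\leq\omega(p,q)$, contradicting non-degeneracy.

\medskip
To conclude, write $c=\sum_it_iz_i$ as in Lemma~\ref{lem:cycles}. By Step~3, all $z_i$ contain $(v,w)$. In particular, their edge sets are distinct. Let $K$ be obtained by attaching them to $G$ with weights $m(z_i):=t_i\,m(x)$. Then $r_K=r$ by \eqref{eq:row}, and Step~2 and Lemma~\ref{lem:compare} give $F_{K,\omega}(x)=\kappa_\omega(x)$.
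\end{proof}

\subsection{Short cycles and unit weights}

We finally read off which 2-cells are needed. As in \cite[Section~7.2]{JM}, a cycle through $x$ is \emph{shortcutting} if its three edges containing $v$ or $w$ have greater total length than its remaining edges. For $\omega\equiv1$, these are the triangles, quadrilaterals and pentagons through $x$. Part (i) below is due to Jost and M\"unch.

\begin{corollary}\label{cor:cells}
The maximum in Theorem~\ref{thm:main} is attained by a complex with the following properties.
\begin{enumerate}[(i)]
\item Every 2-cell is a shortcutting cycle through $x$.
\item If $m\equiv1$ on $G$, then every 2-cell has weight one.
\end{enumerate}
\end{corollary}

\begin{proof}
We first arrange (ii). If $m\equiv1$ on $G$, then $a$ is integer valued and $|a|\leq1$ off $x$. In Step~1, maximize over integer valued circulations only. Then \eqref{eq:variation} holds with $\eps=1$, so the proof goes through unchanged, and the construction in Lemma~\ref{lem:cycles} gives integers $t_i$. Suppose $t_i\geq2$. Then $r\geq1$ along the segment of $z_i$ from $w$ to $v$. By \eqref{eq:steep}, this segment has length $f(w)-f(v)=\omega(x)$, contradicting non-degeneracy. Hence $t_i=1$ for all $i$.

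For (i), with arbitrary $m$, delete the non-shortcutting cells $z_i$ one at a time. On an edge $y$ of $z_i$ containing neither $v$ nor $w$, we have $a(y)=0$, and all cells through $y$ traverse it in the same direction. So the deletion lowers $|r_K(y)|$ by $t_i$. On each of the other three edges of $z_i$, it changes $r_K$ by $\pm t_i$. As $z_i$ is not shortcutting, $\Phi(r_K)$ does not decrease, and the complex remains a maximizer.
\end{proof}

\end{document}
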